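\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{assum}[prop]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Q{\mathbb Q}
\def\bX{\mathbf X}
\def\vep{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Spec}{Sp}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{The strong commutator model with an arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two $N\times N$ Hermitian matrices with potential $-\beta[X,Y]^2+W(X,Y)$ when $N$ and $\beta$ are large. Here $W$ is any self-adjoint non-commutative polynomial satisfying a quadratic lower bound. It may couple the two matrices, and its minimizers may be degenerate or non-isolated. We prove that, down to the scale of the wells of $W$, the joint spectrum is the planar projection of an ideal Fermi gas in three dimensions, and we compute the free energy. No relation between $N$ and $\beta$ is required. This extends the theorem of Guionnet and Maurel-Segala on separated potentials with non-degenerate wells, and proves a formula predicted by Murali and Vieira.
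\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Integrals over several large Hermitian matrices appear in the enumeration of maps, in gauge theory and in free probability. Their asymptotics are well understood when the potential is close to a quadratic one \cite{BIPZ,GM06} or is convex \cite{GS}. Much less is known at low temperature, where one part of the potential is multiplied by a large parameter $\beta$. The matrices then stay near the minimizers of this part. When these form a large set, one must find out which of them are selected by the entropy.

The basic example is the commutator model
$$\int \exp\{-N\Tr(-\beta[X,Y]^2+W(X,Y))\}\,dX\,dY .$$
For $W=X^2+Y^2$ it was introduced by Hoppe \cite{Hoppe} and studied further by Kazakov, Kostov and Nekrasov \cite{KKN}, who wrote its grand canonical partition function as a Fredholm determinant. It was argued in \cite{BHH,OF} that at large $\beta$ the two matrices commute and have a hemispherical joint density; see \cite{GMV} for $W=V(X)+Y^2$. All these computations start by integrating out a Gaussian matrix. When neither matrix is Gaussian no exact solution is known, and the model serves as a test case for numerical methods \cite{KZ}.

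Two works are closest to ours. Guionnet and Maurel-Segala \cite[Theorems 2.9 and 7.4]{GMS} consider $W=V_1(X)+V_2(Y)$, where the minima of $V_1$ and $V_2$ are non-degenerate. They show that, as $N$ and then $\beta$ go to infinity, $X$ and $Y$ become commuting independent variables carried by these minima, with explicit weights. They also give the asymptotics of the free energy, and the shape of the joint spectrum inside the well in the Gaussian case. More recently, Murali and Vieira \cite{MV} considered the scaling in which $W$ is replaced by $W/\beta$, so that the spectrum remains macroscopic. By a non-rigorous argument, based on an invariance under area preserving maps and written for a potential with a single minimum, they obtained the joint density $\pi^{-2}\sqrt{(\lambda-W(x,y))_+}$ and the corresponding free energy.

In this article we treat all polynomials $W$ which satisfy a quadratic lower bound. We allow both of these scalings and all the intermediate ones. In the scaling of \cite{GMS}, $N$ and $\beta$ may go to infinity in any manner. In every case the joint spectrum is obtained by integrating a Fermi--Dirac distribution for the energy $W(x,y)+z^2$ over an auxiliary variable $z$. If $N$ goes to infinity first, this distribution becomes the indicator function of a droplet, and we get the formula of \cite{MV}. In the scaling of \cite{GMS} it follows that the matrices have a limit law, which is that of a single classical particle in the potential $W$ at vanishing temperature.

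The proof is a local density approximation, in the spirit of Thomas--Fermi theory \cite{LS}. We first compute exactly the pressure of almost commuting matrices whose spectra are confined to a box. For this we combine the determinant of \cite{KKN} with the classical arguments for the thermodynamic limit \cite{Fisher}. We then cut the matrices into blocks on which the potential is nearly constant. Cutting into blocks and integrating out the off-diagonal entries is already the method of \cite{GMS}, where each block is a whole well. Here the blocks are much smaller than the wells, and the commutator of the original matrices can be too large to reach this scale in one step. We therefore cut $X$ and $Y$ alternately at all dyadic scales, and prove that the commutator decreases fast enough along the way.

We do not address the existence of the limit in $N$ at fixed $\beta$. Our method is also specific to two matrices; with more matrices a different behavior is expected \cite{GMS,MM}.

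\section{Notations and main results}

Let $\mathcal H_n$ be the space of $n\times n$ Hermitian matrices, with $dX=\prod_i dX_{ii}\prod_{i<j}d\Re X_{ij}\,d\Im X_{ij}$. We write $\|A\|_\infty$ for the operator norm, $\|A\|_2^2=\Tr AA^*$, and $\tr$ for the normalized trace. The Lebesgue measure of a set $B$ is $|B|$, and $\langle s\rangle=\max(1,s)$.

Let $\bX=(X,Y)\in\mathcal H_n^2$. If $X$ and $Y$ have eigenvalues $x_i,y_j$ and orthonormal eigenvectors $u_i,v_j$, the \emph{joint spectral measure} of $\bX$ is
$$\Pi_\bX=\sum_{i,j}|\langle u_i,v_j\rangle|^2\,\delta_{(x_i,y_j)} .$$
It is the positive measure of mass $n$ such that $\int f(x)g(y)\,d\Pi_\bX=\Tr f(X)g(Y)$.

We fix a self-adjoint polynomial $W\in\mathbb C\langle X,Y\rangle$ and denote by $w:\R^2\to\R$ its restriction to scalars. Our only hypothesis is the following.

\begin{assum}\label{assum}
There are $a>0$ and $b,\beta_0\ge0$ such that, for all $n$ and all $X,Y\in\mathcal H_n$,
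$$\Tr W(X,Y)+\beta_0\|[X,Y]\|_2^2\ \ge\ a\Tr(X^2+Y^2)-bn .$$
\end{assum}

By H\"older's inequality this holds for the confining potentials of \cite{GMS}, and in particular for $V_1(X)+V_2(Y)$ when $V_1,V_2$ tend to $+\infty$ at infinity. Taking $n=1$ shows that $w$ tends to infinity. We add a constant to $W$ so that
$$\min w=0 .$$

We study the probability measure on $\mathcal H_N^2$
\begin{equation}\label{model}
d\Q^N_{\beta,\alpha}=\frac1{Z^N_{\beta,\alpha}}\exp\{-N\Tr(-\beta[X,Y]^2+\alpha W(X,Y))\}\,dX\,dY,
\qquad \frac1{\min(N,\beta)}\le\alpha\le1 .
\end{equation}
The model of \cite{GMS} is $\alpha=1$ and that of \cite{MV} is $\alpha=1/\beta$. We put $\hat\rho^N=N^{-1}\Pi_\bX$. To normalize the partition function, we define for $g>0$ the infinite measure
\begin{equation}\label{defnu}
d\nu_n^g=c_n\,g^{n^2/2}e^{-g\|[X,Y]\|_2^2}\,dX\,dY,\qquad
c_n=\kappa^n\Big(\frac2{\pi^2}\Big)^{\frac{n(n-1)}2}\prod_{j=1}^{n-1}j!,\qquad \kappa=\frac1{2\pi^{3/2}},
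\end{equation}
and we set
$$\mathcal Z^N_{\beta,\alpha}=c_N(N\beta)^{N^2/2}Z^N_{\beta,\alpha}=\int e^{-N\alpha\Tr W}d\nu_N^{N\beta}.$$

The Fermi level $\lambda$ is the unique real number such that
\begin{equation}\label{defrho}
\rho(x,y)=\frac{\sqrt{\alpha\beta}}{2\pi^2}\int_\R\frac{dz}{1+e^{N\alpha(w(x,y)+z^2-\lambda)}}
\end{equation}
is a probability density. The associated free energy and energy scale are
$$\mathcal F=\lambda-\frac{\sqrt{\alpha\beta}}{2\pi^2N\alpha}\int_{\R^3}\ln\big(1+e^{N\alpha(\lambda-w(x,y)-z^2)}\big)\,dx\,dy\,dz,
\qquad \vep=\max\Big(\lambda,\frac1{N\alpha}\Big).$$
These quantities depend on $N,\beta,\alpha$. The density $\rho$ lives where $w$ is of order $\vep$. Near a non-degenerate minimum, this region has diameter of order $\sqrt\vep$. Our main result is the following.

\begin{theorem}\label{main}
Under Assumption \ref{assum}, the following holds as $\min(N,\beta)\to\infty$, uniformly in $\alpha$ as in \eqref{model}.
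\begin{enumerate}
\item The free energy satisfies $\displaystyle\frac1{N^2\alpha}\ln\mathcal Z^N_{\beta,\alpha}=-\mathcal F+o(\vep)$.
\item There is $c>0$, depending only on $W$, with the following property. For every $\delta\in(0,1)$, if $\min(N,\beta)$ is large enough, then for all $\varphi:\R^2\to[-1,1]$ with $\Lip(\varphi)\le\vep^{-1/2}$,
$$\Q^N_{\beta,\alpha}\Big(\Big|\int\varphi\,d\hat\rho^N-\int\varphi\rho\,dx\,dy\Big|>\delta\Big)\le e^{-c\delta^3N^2\alpha\vep}\le e^{-c\delta^3N}.$$
\item If $\min(N,\beta)$ is large enough, $\Q^N_{\beta,\alpha}\big(-\tr[X,Y]^2\ge3/\beta\big)\le e^{-N^2}$.
\end{enumerate}
\end{theorem}

Let us first describe the macroscopic limit. As $s\downarrow0$, the probability measure proportional to $e^{-w/s}dx\,dy$ converges to a probability measure $\sigma_w$ carried by $\{w=0\}$; see Lemma \ref{laplace}.

\begin{corollary}\label{corlimit}
Let Assumption \ref{assum} hold and $\alpha=1$. Let $f_1,g_1,\dots,f_k,g_k$ be bounded Lipschitz functions on $\R$ and $\delta>0$. There is $c>0$ such that, for $\min(N,\beta)$ large enough,
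$$\Q^N_{\beta,1}\Big(\Big|\tr\big(f_1(X)g_1(Y)\cdots f_k(X)g_k(Y)\big)-\int\prod_if_i(x)g_i(y)\,d\sigma_w\Big|>\delta\Big)\le e^{-cN}.$$
If $W=V_1(X)+V_2(Y)$, then moreover $\E|\tr P(X,Y)-\int P(x,y)\,d\sigma_w|\to0$ for every non-commutative polynomial $P$.
\end{corollary}

\begin{remark}
The measure $\sigma_w$ is computed by Laplace's method.
\begin{enumerate}
\item If $W=V_1(X)+V_2(Y)$ with $\min V_i=0$, it is a product measure. Its $i$th factor is carried by the zeros $z_j$ of $V_i$ of maximal order $2p$, with weights proportional to $c_j^{-1/(2p)}$, where $V_i(x)\sim c_j(x-z_j)^{2p}$. When all the zeros have order two and $N$ goes to infinity before $\beta$, we recover \cite[Theorem 2.9]{GMS}.
\item If all the zeros of $w$ are non-degenerate, their weights are proportional to $(\det\operatorname{Hess}w)^{-1/2}$. The limit variables need not be independent.
\item If $W=(X^2+Y^2-1)^2$, the limit is the uniform law on the unit circle.
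\end{enumerate}
\end{remark}

We next let $N$ go to infinity first. Let $\alpha=\alpha(\beta)\in[\beta^{-1},1]$. Define $\lambda_\beta>0$ by requiring that the droplet
$$D_\beta=\{(x,y,z)\in\R^3:\ w(x,y)+z^2\le\lambda_\beta\}$$
has volume $2\pi^2/\sqrt{\alpha\beta}$. Let $\mathcal F_\beta$ be the mean of $w+z^2$ on $D_\beta$. The first two coordinates of a uniform point of $D_\beta$ have density
$$\rho_\beta=\frac{\sqrt{\alpha\beta}}{\pi^2}\sqrt{(\lambda_\beta-w)_+}\,.$$

\begin{corollary}\label{corTF}
Under Assumption \ref{assum},
$$\lim_{\beta\to\infty}\limsup_{N\to\infty}\Big|\frac{\ln\mathcal Z^N_{\beta,\alpha}}{N^2\alpha\mathcal F_\beta}+1\Big|=0 .$$
Moreover, let $\delta>0$. If $\beta$ is large enough, then for every $\varphi:\R^2\to[-1,1]$ with $\Lip(\varphi)\le\lambda_\beta^{-1/2}$, almost surely
$\limsup_N|\int\varphi\,d\hat\rho^N-\int\varphi\rho_\beta|\le\delta$.
\end{corollary}

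\begin{remark}
\begin{enumerate}
\item For $\alpha=1/\beta$ the droplet does not depend on $\beta$. Corollary \ref{corTF} then proves formulas (5) and (14) of \cite{MV}, whether or not the droplet is connected.
\item For $\alpha=1$ and $W=X^4+Y^4$, the joint spectral measure of $(\beta^{1/8}X,\beta^{1/8}Y)$, divided by $N$, converges to the projection of the uniform law on the body $\{x^4+y^4+z^2\le\lambda_1\}$ of volume $2\pi^2$.
\item Let $\alpha=1$ and let the zeros $\xi$ of $w$ be non-degenerate. Then
$$\mathcal F_\beta\sim\frac35\Big(\frac{3\pi}{2S}\Big)^{2/3}\beta^{-1/3},\qquad S=\sum_\xi\det\big(\tfrac12\operatorname{Hess}w(\xi)\big)^{-1/2}.$$
For separated potentials this has the form given in \cite[Theorem 7.4]{GMS}. Our numerical prefactor differs from the one printed there, and agrees with \cite{MV}. By Theorem \ref{main}, the droplet describes the wells as long as $\beta\ll N^3$. The profile is Gaussian when $\beta\gg N^3$, and \eqref{defrho} gives the crossover.
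\end{enumerate}
\end{remark}

The Fermi--Dirac distribution comes from an exact formula for the model without potential. We say that $(X,Y)$ \emph{lies in} the rectangle $R=I\times J$ if $\Spec X\subset I$ and $\Spec Y\subset J$. The measure $\nu^g_n$ is invariant under scalar translations and under $(X,Y)\mapsto(cX,Y/c)$, and $(X,Y)\mapsto(\sqrt gX,Y)$ sends it to $\nu_n^1$. We may therefore define $z_n$ and $\Xi$ by
$$\nu_n^g(\bX\text{ lies in }R)=z_n(\sqrt g\,|R|),\qquad z_0=1,\qquad \Xi(A,s)=\sum_{n\ge0}e^{sn}z_n(A).$$

\begin{theorem}\label{box}
Let
$$p(s)=\frac1{2\pi^2}\int_\R\ln\big(1+e^{s-z^2}\big)\,dz .$$
\begin{enumerate}
\item For every $s\in\R$, $\ \lim_{A\to\infty}A^{-1}\ln\Xi(A,s)=\inf_{A>0}A^{-1}\ln\Xi(A,s)=p(s)$.
\item Let $n\to\infty$ and $A^2/n\to\infty$, and define $s$ by $n=Ap'(s)$. Then
$$\ln z_n(A)=Ap(s)-sn+o(n\langle s\rangle).$$
\end{enumerate}
\end{theorem}

Theorem \ref{box} is proved in Section \ref{secbox}. In Section \ref{secred} we compare $\Tr W$ with $\int w\,d\Pi_\bX$. Theorem \ref{main} and its corollaries are proved in Section \ref{secmain}. The appendix contains two matrix inequalities and the elementary properties of $p$ and $w$ that we use.

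Throughout, $c$ and $C$ denote positive constants which depend only on $W$ and may change from line to line. Further dependence is shown by a subscript. We write $f\asymp g$ when $cg\le f\le Cg$.

\section{Almost commuting matrices in a box}\label{secbox}

\subsection{Cutting and gluing}
A function of $\bX$ is called \emph{invariant} if it is measurable and unchanged when both matrices are conjugated by the same unitary. If $X=\Diag(x)$, then $\|[X,Y]\|_2^2=2\sum_{i<j}(x_i-x_j)^2|Y_{ij}|^2$. In Weyl's formula
$$dX=\frac{\pi^{n(n-1)/2}}{\prod_{j\le n}j!}\prod_{i<j}(x_i-x_j)^2\,dx\,dU,$$
the Vandermonde determinant is just what is needed to normalize these Gaussian weights. Hence, for every invariant $F\ge0$,
\begin{equation}\label{rep}
\int F\,d\nu_n^g=\frac{(\kappa\sqrt g)^n}{n!}\int_{\R^n\times\R^n}\E\,F\big(\Diag(x),\Diag(y)+G\big)\,dx\,dy .
\end{equation}
Here $G$ is Hermitian with zero diagonal, and the $G_{ij}$, $i<j$, are independent centered complex Gaussian variables with $\E|G_{ij}|^2=(2g(x_i-x_j)^2)^{-1}$.

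For an orthogonal projection $P$, we denote by $\bX_P$ the compression of $\bX$ to the range of $P$. If $\bX$ lies in a rectangle, so does $\bX_P$. Let $(I_a)$ be disjoint intervals covering $\Spec X$, and $P_a=1_{I_a}(X)$. To \emph{cut $X$ along the $I_a$} is to replace $(X,Y)$ by
$$(X,\tilde Y)=\bigoplus_a\bX_{P_a},\qquad \tilde Y=\sum_aP_aYP_a .$$

\begin{lemma}[{\bf Cutting and gluing}]\label{cut}
Let $n=\sum n_a$, and let $\mathcal E$ be the set of pairs such that $X$ has $n_a$ eigenvalues in $I_a$ for every $a$. Let $F_a\ge0$ be invariant.
\begin{enumerate}
\item We have
$$\int_{\mathcal E}\prod_aF_a(\bX_{P_a})\,d\nu_n^g=\prod_a\int_{\Spec X\subset I_a}F_a\,d\nu^g_{n_a}.$$
\item If the $I_a$ are at mutual distance at least $\delta$, then at least half of the left hand side comes from pairs with $\|Y-\tilde Y\|_\infty\le K_0\delta^{-1}\sqrt{n/g}$, where $K_0$ is a universal constant.
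\end{enumerate}
The same holds with the roles of $X$ and $Y$ exchanged.
\end{lemma}

\begin{proof}
In \eqref{rep} there are $n!/\prod n_a!$ ways of distributing the indices among the intervals, and the diagonal blocks of $G$ are independent. This gives the first point. Given $x$, the matrix $Y-\tilde Y$ is independent of the diagonal blocks, and its entries have variance at most $(2g\delta^2)^{-1}$. An $n\times n$ matrix with independent centered real Gaussian entries of variance at most $\sigma^2$ has norm at most $C\sigma(\sqrt n+u)$ with probability at least $1-2e^{-u^2}$ \cite[Theorem 4.4.5]{Ver}. We apply this to the real and imaginary parts of the upper triangle of $Y-\tilde Y$. Finally, $\nu^g_n$ is symmetric in $X$ and $Y$.
\end{proof}

If $\Spec Y\subset J$, then the last diagonal entry of $Y$ belongs to $J$ and the complementary principal submatrix has its spectrum in $J$. Thus \eqref{rep} gives
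\begin{equation}\label{ideal}
z_{n+1}(A)\le\frac{\kappa A}{n+1}z_n(A),\qquad z_n(A)\le\frac{(\kappa A)^n}{n!},\qquad 0\le\ln\Xi(A,s)\le\kappa Ae^s .
\end{equation}

\subsection{Proof of Theorem \ref{box}(1)}
By Lemma \ref{cut}(1), $\Xi(A+B,s)\le\Xi(A,s)\Xi(B,s)$. Since $\Xi$ increases with $A$, the limit
$$\bar p(s)=\lim_{A\to\infty}A^{-1}\ln\Xi(A,s)=\inf_{A>0}A^{-1}\ln\Xi(A,s)$$
exists. It is convex and non-decreasing, and $0\le\bar p(s)\le\kappa e^s$. To identify it, we compute in two ways the growth rate of
$$\Theta(L)=\sum_{n\ge0}e^{sn}\int_{\Spec X\subset[0,L]}e^{-\Tr Y^2}d\nu^1_n .$$

\step{First step: comparison with boxes.}
Cut $Y$ along the intervals $J_k=[kh,(k+1)h)$. We get $\Theta(L)\le\prod_k\Xi(Lh,s-\inf_{J_k}y^2)$. We let $L\to\infty$, using \eqref{ideal} for dominated convergence, and then $h\to0$. This gives $\limsup L^{-1}\ln\Theta(L)\le\int\bar p(s-y^2)dy$.

Conversely, take finitely many disjoint compact intervals $J_k$ and put $s_k=s-\sup_{J_k}y^2$. By \eqref{ideal}, there is $K$ independent of $L\ge1$ such that the terms $n\le KL$ make up at least half of each $\Xi(L|J_k|,s_k)$. We glue pairs of such sizes lying in the rectangles $[0,L]\times J_k$ by Lemma \ref{cut}(2). This leaves $Y$ unchanged, and moves $X$ by at most $K'\sqrt L$ in norm, with $K'$ independent of $L$. Hence
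$$\Theta(L+2K'\sqrt L)\ge\frac12\prod_k\frac12\,\Xi(L|J_k|,s_k).$$
Letting $L\to\infty$ and optimizing over the intervals, we conclude that
\begin{equation}\label{theta1}
\lim_{L\to\infty}L^{-1}\ln\Theta(L)=\int_\R\bar p(s-y^2)\,dy .
\end{equation}

\step{Second step: a Fredholm determinant.}
We follow \cite[Section 3.1]{KKN}. By \eqref{rep}, the identity $\kappa\sqrt\pi=1/(2\pi)$ and Cauchy's determinant formula,
$$\Theta(L)=\sum_n\frac{e^{sn}}{(2\pi)^nn!}\int_{[0,L]^n}\prod_{i<j}\frac{(x_i-x_j)^2}{1+(x_i-x_j)^2}\,dx
=\sum_n\frac{e^{sn}}{n!}\int_{[0,L]^n}\det\big(k(x_i-x_j)\big)\,dx,$$
where $k(x)=\frac1{2\pi(1-ix)}=\frac1{2\pi}\int_0^\infty e^{-u+iux}du$. Let $\mathcal K$ be the convolution by $k$ on $L^2(\R)$, and $P$ the multiplication by $1_{[0,L]}$. Then $0\le\mathcal K\le1$ and $\Theta(L)=\det(1+e^sP\mathcal KP)$.

The asymptotics of such determinants are classical \cite{Kac}, and we recall the argument. We have
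$$\|P\mathcal K(1-P)\|_2^2=\int|k(x)|^2\min(|x|,L)\,dx=o(L),$$
and $\|\mathcal K^jP\|_2^2=O(L)$ for $j\ge1$. Removing the inner projections one at a time, we get
$$\Tr(P\mathcal KP)^j=\Tr P\mathcal K^jP+o(L)=\frac L{2\pi}\int_0^\infty e^{-ju}du+o(L).$$
We approximate $x^{-1}\ln(1+e^sx)$ uniformly on $[0,1]$ by polynomials, and obtain
\begin{equation}\label{theta2}
\lim_{L\to\infty}L^{-1}\ln\Theta(L)=\frac1{2\pi}\int_0^\infty\ln(1+e^{s-u})\,du=\int_\R p(s-y^2)\,dy .
\end{equation}

\step{Third step: Abel inversion.}
The right hand sides of \eqref{theta1} and \eqref{theta2} agree for all $s$. Replace $s$ by $s-z^2$ and integrate over $z\in\R$. In polar coordinates this reads $\pi\int_{-\infty}^s\bar p=\pi\int_{-\infty}^sp$. Both functions are continuous, so $\bar p=p$. \qed

\subsection{Finite boxes}
We need bounds which are uniform in the density. They follow from Fisher's doubling argument \cite{Fisher}.

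\begin{lemma}\label{finite}
There are universal constants $K,\tau_0,C$ such that, for all $A>0$, the following holds.
\begin{enumerate}
\item For all $n\ge0$ and $s\in\R$, $\ z_n(A)\le2\exp\{(\sqrt A+Kn^{1/4})^2p(s)-sn\}$.
\item If $0<\eta<1$, $m\ge1$ and $s\le3m$, then $\ln\Xi(A,s)\le(1+\eta)Ap(s+\eta m)+C_\eta m^2$.
\item If $0<\tau\le\tau_0$ and $n\ge\max(\tau^{-1},C\tau A^2)$, then $z_n(A)\le2e^{-\tau n^2/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\ge1$. Glue two pairs of size $n$ lying in $[0,A]\times[0,1]$ and in $[A+\delta,2A+\delta]\times[0,1]$. With $B=2K_0\sqrt{2n}$, Lemma \ref{cut} gives
$$z_{2n}\big((2A+\delta)(1+B/\delta)\big)\ge\tfrac12z_n(A)^2 .$$
For $\delta=\sqrt{2AB}$ the new area is $(\sqrt{2A}+\sqrt B)^2$. We therefore set $A_0=A$ and
$$\sqrt{A_{j+1}}=\sqrt{2A_j}+\sqrt{2K_0}\,(2^{j+1}n)^{1/4}.$$
Then $A_j\le2^j(\sqrt A+Kn^{1/4})^2$ with $K=\sqrt{2K_0}\sum_{i\ge1}2^{-i/4}$. By induction,
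$$\big(\tfrac12e^{sn}z_n(A)\big)^{2^j}\le\tfrac12e^{s2^jn}z_{2^jn}(A_j)\le\Xi(A_j,s).$$
We take logarithms, divide by $2^j$ and use Theorem \ref{box}(1). This proves the first point.

For the second point, apply the first one at $s'=s+\eta m$. We have $(\sqrt A+Kn^{1/4})^2\le(1+\eta)A+C_\eta\sqrt n$. Since $p(s')\le Cm^{3/2}$, we also have $C_\eta\sqrt n\,p(s')\le\eta mn/2+C'_\eta m^2$. Hence
$$e^{sn}z_n(A)\le2\exp\{(1+\eta)Ap(s')+C'_\eta m^2-\eta n/2\},$$
and we sum over $n$.

For the third point take $s=\tau n\ge1$. Then
$(\sqrt A+Kn^{1/4})^2p(s)\le C'\tau n^2(A\sqrt{\tau/n}+\sqrt\tau)$,
which is at most $\tau n^2/2$ for a suitable choice of $C$ and $\tau_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{box}(2)]
Put $m=\langle s\rangle$. By Lemma \ref{lemp}, $m\le C(1+n^2/A^2)=o(n)$, and on $[s,s+2m]$ we have
$$Ap\asymp nm,\qquad Ap'\asymp n,\qquad Ap''\asymp n/m .$$
Theorem \ref{box}(1) and Lemma \ref{finite}(2), with $\eta$ arbitrarily small, then give
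\begin{equation}\label{GC}
\ln\Xi(A,s')=Ap(s')+o(nm)\qquad\text{uniformly in }s'\in[s,s+m].
\end{equation}
The upper bound follows, since $e^{sn}z_n(A)\le\Xi(A,s)$.

For the lower bound, fix $\eta\in(0,1/2)$ and let $s_j=s+j\eta m$ and $n_2=Ap'(s_2)\le(1+C\eta)n$. We have
$$\sum_{k\le n}e^{s_1k}z_k(A)\le e^{\eta mn}\,\Xi(A,s),\qquad \sum_{k\ge n_2}e^{s_1k}z_k(A)\le e^{-\eta mn_2}\,\Xi(A,s_2).$$
By \eqref{GC} and Taylor's formula at $s$ and at $s_2$, both right hand sides are at most $\exp\{Ap(s_1)-c\eta^2nm+o(nm)\}$. Since $\Xi(A,s_1)\ge e^{Ap(s_1)}$, there is $k\in[n,n_2]$ such that $e^{s_1k}z_k(A)\ge e^{Ap(s_1)}/(Cn)$. For large $n$ this gives
$$e^{sk}z_k(A)\ge\exp\{Ap(s)-C\eta nm\}.$$
Finally, by \eqref{ideal}, when $j\ge n$ increases by one, $e^{sj}z_j(A)$ is multiplied by at most $\kappa e^s/p'(s)\le e^{Cm}$. As $k-n\le C\eta n$, the last display also holds with $n$ in place of $k$, for a larger $C$.
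\end{proof}

\section{Reduction to a commutative potential}\label{secred}

The results of this section are deterministic. We write $\Pi_\bX(f)=\int f\,d\Pi_\bX$. We first show that the order of the letters in $W$ only matters at second order in the commutator.

\begin{lemma}\label{reorder}
If $\|X\|_\infty,\|Y\|_\infty\le M$, then $|\Tr W(\bX)-\Pi_\bX(w)|\le C_M\|[X,Y]\|_2^2$.
\end{lemma}

\begin{proof}
Let $q,q'$ be two words with $j$ letters $X$ and $k$ letters $Y$. Then $q-q'$ is a sum of terms $\pm q_1[X,Y]q_2$. Hence $|\Tr([X,Y](q-q'))|\le C_M\|[X,Y]\|_2^2$. On the other hand,
$$\sum_{i=0}^j\Tr\big([X,Y]X^iY^kX^{j-i}\big)=\Tr\big([X^{j+1},Y]Y^k\big)=0 .$$
It follows that $|\Tr([X,Y]q)|\le C_M\|[X,Y]\|_2^2$ for every word $q$ of length at most $\deg W$. Now $\Tr q-\Pi_\bX(x^jy^k)=\Tr(q-X^jY^k)$ is a sum of terms $\pm\Tr([X,Y]q_2q_1)$, to which this bound applies.
\end{proof}

We have no bound on the operator norms under Assumption \ref{assum}. The next proposition makes such a bound unnecessary.

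\begin{prop}[{\bf Compactification}]\label{compact}
There are $c,M,\beta_1>0$ such that, with $\psi(x)=c(x^2-M^2)_+$ and $\Psi(x,y)=\psi(x)+\psi(y)$, we have for all $n$ and all $\bX\in\mathcal H_n^2$
$$\Tr W(\bX)+\beta_1\|[X,Y]\|_2^2\ \ge\ \Pi_\bX\big(\min(w,1)+\Psi\big).$$
\end{prop}

\begin{proof}
Replacing $W$ by $W-\beta_0[X,Y]^2$ does not change $w$, so we may assume $\beta_0=0$. Write $\Phi=\Tr W$, $d=\deg W$ and $\Gamma=\|[X,Y]\|_2$. Fix a smooth function $f$ such that $\min(w,1)\le f\le\min(w,2)$ and $f=2$ on $\{w\ge3\}$. We will choose $M$ large, in particular so that $w\ge4$ outside $(-M,M)^2$, and then $M'>M$ large.

Let $r$ (resp.\ $r'$) be the total number of eigenvalues of $X$ and of $Y$ with modulus larger than $M$ (resp.\ $M'$). Put
$$\Sigma=\Tr(X^2-M'^2)_++\Tr(Y^2-M'^2)_+ .$$
Let $\bX'=(\phi(X),\phi(Y))$, where $\phi$ is the nearest point projection onto $[-M',M']$. By \eqref{lipcom}, $\|[X',Y']\|_2\le\Gamma$. Moreover $\Pi_{\bX'}(f)=\Pi_\bX(f)$.

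\step{First step: an almost invariant subspace.}
Let $S=X'^2+Y'^2$, with eigenvalues $s_i$. The quadratic form of $S$ is bounded by $2M^2$ on a subspace of codimension at most $r$. So at most $r$ of the $s_i$ exceed $2M^2$. Also $\|[S,X']\|_2\le2M'\Gamma$. We average over a spectral threshold, as in \cite{Connes}. With $Q_u=1_{[0,u]}(S)$, we find in an eigenbasis of $S$
$$\int_{2M^2}^{3M^2}\|Q_uX'(1-Q_u)\|_2^2\,du\le\sum_{j:\,s_j>2M^2}\sum_i|s_i-s_j|\,|X'_{ij}|^2\le\|[S,X']\|_2\,M'\sqrt r .$$
The same holds for $Y'$. We can thus choose $Q=Q_u$, with $u\in[2M^2,3M^2]$, such that
\begin{equation}\label{defe}
e:=\|QX'(1-Q)\|_2^2+\|QY'(1-Q)\|_2^2\le C_{M'}\Gamma\sqrt r .
\end{equation}
Let $k$ be the rank of $1-Q$. Both matrices of $\bX'_Q$ have norm at most $\sqrt3M$.

\step{Second step: isolating the large eigenvalues.}
Let $E$ be the span of the eigenvectors counted by $r'$, and $P_E$ the projection onto $E$. Both matrices of $\bX-\bX'$ are supported on $E$. Let $P$ be the projection onto the sum of the range of $1-Q$ and of the spaces $q(\bX')E$, where $q$ runs over the words of length at most $d$. Then $P=(1-Q)+P'$, where $P'\le Q$ has rank at most $2^{d+1}r'$.

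Expand $\Phi(\bX)-\Phi(\bX')$ in powers of $\bX-\bX'$. By cyclicity, $\bX'$ only enters through the operators $P_Eq(\bX')P_E$. These do not change when $\bX'$ is compressed by $P$. Hence
\begin{equation}\label{local}
\Phi(\bX)-\Phi(\bX')=\Phi(\bX_P)-\Phi(\bX'_P).
\end{equation}
Next, expand in the off-diagonal blocks with respect to $Q$. Terms with exactly one off-diagonal factor have trace zero. So, up to errors bounded by $C_{M'}e$, $\Phi(\bX')$ equals $\Phi(\bX'_Q)+\Phi(\bX'_{1-Q})$ and $\Phi(\bX'_P)$ equals $\Phi(\bX'_{P'})+\Phi(\bX'_{1-Q})$. Since $P'\le Q$, we have $|\Phi(\bX'_{P'})|\le C_Mr'$, with a constant which does not depend on $M'$. Therefore
\begin{equation}\label{split}
\Phi(\bX)\ge\Phi(\bX_P)+\Phi(\bX'_Q)-C_Mr'-C_{M'}e .
\end{equation}

\step{Third step: lower bounds on the two terms.}
The identity \eqref{local} also holds for the polynomial $X^2+Y^2$. It gives
$$\|X_P\|_2^2+\|Y_P\|_2^2=\Sigma+\|X'_P\|_2^2+\|Y'_P\|_2^2 .$$
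The sum of the last two terms is at least $M'^2r'$ because $P\ge P_E$. It is also at least $\Tr((1-Q)S)-e\ge2M^2k-e$ because $P\ge1-Q$. We average these two bounds and apply Assumption \ref{assum} on the range of $P$:
\begin{equation}\label{outer}
\Phi(\bX_P)\ge a\big(\Sigma+\tfrac12M'^2r'+M^2k-e\big)-b(k+2^{d+1}r').
\end{equation}

We turn to $\bX'_Q$. We have $\|[X'_Q,Y'_Q]\|_2^2\le2\Gamma^2+C_{M'}e$ and $w\ge f+1_{|x|>M}+1_{|y|>M}$. Lemma \ref{reorder} and the interlacing of eigenvalues give
$$\Phi(\bX'_Q)\ge\Pi_{\bX'_Q}(f)+r-4k-C_{M'}(\Gamma^2+e).$$
We claim that $|\Pi_{\bX'_Q}(f)-\Pi_{\bX'}(f)|\le Ck$, with $C$ independent of $M$ and $M'$. Let $\chi(x)=(x-i)/(x+i)$. As $f$ is smooth and constant outside a compact set, $f(x,y)=\sum_{j,l\in\Z}f_{jl}\chi(x)^j\chi(y)^l$ with rapidly decreasing coefficients. Replacing $\bX'$ by $\bX'_Q\oplus0$ changes each matrix, and hence its image by $\chi$, by a matrix of rank at most $2k$. It thus changes the unitary $\chi(X')^j\chi(Y')^l$ by a matrix of rank at most $2k(|j|+|l|)$ and norm at most $2$. The zero block contributes $kf(0,0)$, and the claim follows. Hence
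\begin{equation}\label{inner}
\Phi(\bX'_Q)\ge\Pi_\bX(f)+r-Ck-C_{M'}(\Gamma^2+e).
\end{equation}

\step{Conclusion.}
Insert \eqref{outer} and \eqref{inner} into \eqref{split}. Choose $M$ so that the coefficient of $k$ is non-negative, and then $M'$ so that the coefficient of $r'$ is non-negative. By \eqref{defe}, $C_{M'}e\le r/2+C'_{M'}\Gamma^2$. We obtain, for some $\beta_1$,
$$\Phi(\bX)+\beta_1\Gamma^2\ge\Pi_\bX(f)+r/2+a\Sigma .$$
This proves the proposition, since $\Tr(X^2-M^2)_++\Tr(Y^2-M^2)_+\le M'^2r+\Sigma$.
\end{proof}

We also apply Proposition \ref{compact} to $W/T$ and take a convex combination of the two inequalities. For all $\eta\in(0,1)$ and $T\ge1$, we get a constant $\beta_{\eta,T}$ such that
\begin{equation}\label{comb}
\Tr W(\bX)+\beta_{\eta,T}\|[X,Y]\|_2^2\ \ge\ \Pi_\bX\big((1-\eta)\min(w,T)+\eta\Psi\big).
\end{equation}
The function $\Psi$ depends neither on $\eta$ nor on $T$.

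\section{Strong commutator interaction with a general potential}\label{secmain}

To prove the uniform statements of Theorem \ref{main}, it is enough to work along an arbitrary sequence of parameters as in \eqref{model} with $\min(N,\beta)\to\infty$, and an arbitrary sequence of test functions with $|\varphi|\le1$ and $\Lip(\varphi)\le\vep^{-1/2}$. Limits are taken along this sequence, with the auxiliary parameters $\eta$ and $T$ fixed. Inequalities are meant to hold far enough in the sequence.

\subsection{The scales of the problem}
We put
$$g=N\beta,\qquad t=N\alpha\ge1,\qquad \mu=t\lambda,\qquad m=\langle\mu\rangle=t\vep,\qquad \Omega(\varphi)=\sqrt g\int_{\R^2}p(\mu-tw+m\varphi).$$
With these notations,
\begin{equation}\label{dict}
N\rho=\sqrt g\,p'(\mu-tw),\qquad N^2\alpha\mathcal F=\mu N-\Omega(0),\qquad N^2\alpha\vep=Nm .
\end{equation}
We must therefore estimate logarithms of integrals up to $o(Nm)$. Let
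$$v=\int_{\R^2}e^{-w/\vep},\qquad \zeta=\alpha v,\qquad \Lambda=\ln(1/\zeta),\qquad \ell=(m/g)^{1/4}.$$
Let $h=2^{-j_*}$ be the largest power of two which does not exceed $\Lambda^{-2}\sqrt\vep$. Informally, $v$ is the area occupied by the spectrum, $\ell$ is the length below which the matrices no longer look commutative, and $h$ is the side of our smallest boxes. The next lemma shows that $\ell\ll h\ll\sqrt\vep$, and that $\ell/h$ is smaller than any power of $1/\Lambda$.

\begin{lemma}\label{scales}
We have $\vep\le C$, $c\vep\le v\le C$, $\zeta\to0$ and $0\le j_*\le C\Lambda$. If $\alpha=1$, then $\vep\to0$. Moreover,
\begin{gather}
N\asymp\sqrt g\,p'(\mu)\,v,\qquad \sqrt g\,e^\mu\le Ce^mN/v\le Ce^{m+\Lambda}N,\label{sc1}\\
v/\vep=\zeta N/m,\qquad \ell^2\le Cmv/N=C\zeta\vep,\qquad tN^2/g\le C\zeta Nm.\label{sc2}
\end{gather}
\end{lemma}

\begin{proof}
On $\{w\le\vep/2\}$ we have $p'(\mu-tw)\ge p'(\mu-m/2)\ge cp'(\mu)$. Since $\int\rho=1$,
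\begin{equation}\label{Nlow}
N\ge c\sqrt g\,p'(\mu)\,|\{w\le\vep/2\}| .
\end{equation}
If $\mu\le1$, then $\vep=1/t$. If $\mu>1$, then $p'(\mu)\asymp\sqrt{t\vep}$, and \eqref{Nlow} reads $\alpha\beta\vep\,|\{w\le\vep/2\}|^2\le C$. As $t\ge1$ and $\alpha\beta\ge1$, $\vep$ is bounded in both cases. For the same reason, $\vep\to0$ along any subsequence on which $\alpha$ is bounded below.

By Lemma \ref{laplace}, $c\vep\le v\le C\vep^{\theta/2}$, and for each fixed $K>0$ both $|\{w\le K\vep\}|$ and $\int e^{-w/(K\vep)}$ are of order $v$. It follows that $\zeta\to0$. Also $\zeta\le v\le C\vep^{\theta/2}$ gives $\ln(1/\vep)\le C\Lambda$, hence the bound on $j_*$.

The first relation in \eqref{sc1} follows from \eqref{Nlow} and \eqref{P2}, and the second one from \eqref{P1}. In particular $N\le C\sqrt{gm}\,v$. Together with $\vep=m/(N\alpha)$, this gives \eqref{sc2}.
\end{proof}

We will also use that $|\nabla w|^2\le C_Bw$ on every bounded set $B$. This holds for any non-negative $C^2$ function on $\R^2$, by Taylor's formula.

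\subsection{Lower bound}

\begin{prop}\label{lower}
We have $\ln\int e^{\mu N-t\Tr W}d\nu_N^g\ge\Omega(0)-o(Nm)$.
\end{prop}

\begin{proof}
Fix a small $\eta>0$ and put $\gamma=\Lambda^{-2}$. By \eqref{P2} there is $T=T(\eta)$ such that $p'(\mu-tw)<\eta^2p'(\mu)$ outside $\{w\le T\vep\}$. Fix a power of two $L_0$, depending on $\eta$, such that this set is contained in $[-L_0,L_0]^2$.

\step{First step: choice of the boxes.}
For $\omega\in[0,L_0]^2$, consider the square $\omega+[-2L_0,2L_0]^2$. We bisect it repeatedly, by vertical and horizontal lines in turn, until we reach squares of side $h$. A line which bisects a side of length $2L$ is said to have scale $L$. For a final square $R$ with center $\xi_R$, let $R^\circ$ be the concentric square of side $(1-2\gamma)h$.

We \emph{discard} $R$ if, for some $L$, $R^\circ$ is at distance less than $\gamma^2L$ from a line of scale $L$. Since $R^\circ$ is at distance at least $\gamma h$ from all the lines, this forces $h<\gamma L$. All of $R$ is then within $2\gamma L$ of that line. There are at most $C_\eta\Lambda$ scales. So, if $\omega$ is uniformly distributed, a given point belongs to a discarded square with probability at most $C_\eta\gamma\Lambda\to0$. We fix $\omega$ such that the integral of $e^{-w/\vep}$ over the discarded squares is $o(v)$.

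Put $s_R=\mu-tw(\xi_R)$ and $A=\sqrt g\,|R^\circ|$. We \emph{keep} $R$ if it is not discarded and $p'(s_R)\ge\eta^2p'(\mu)$. Sums and products over $R$ will run over the kept squares.

On a square which meets $\{w\le T\vep\}$, the oscillation of $w$ is at most $C_\eta h\sqrt\vep=o(\vep)$. These squares have total area at most $C_\eta v$. By Lemma \ref{lemp}, on each of them $p'(\mu-tw)$ oscillates by $o(p'(\mu))$ and $p(\mu-tw)$ by $o(mp'(\mu))$. At a point which is neither in a kept square nor in a discarded one, we thus have $p'(\mu-tw)\le2\eta^2p'(\mu)$. Taking the geometric mean with \eqref{P2}, we get $p'(\mu-tw)\le C\eta p'(\mu)e^{-w/(2\vep)}$ at such a point. Recall also that $p(\mu-tw)\le Cmp'(\mu-tw)$ everywhere. With \eqref{sc1}, these facts give
\begin{equation}\label{riemann}
\Big|\sum_RAp'(s_R)-N\Big|\le C\eta N,\qquad \Big|\sum_RAp(s_R)-\Omega(0)\Big|\le C\eta Nm .
\end{equation}

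By Lemma \ref{scales}, uniformly over the kept squares,
$$Ap'(s_R)\ge c\eta^2\frac{Nh^2}v\ge\frac{c\eta^2}{\Lambda^4\zeta}\to\infty,\qquad \frac A{p'(s_R)}\ge c\frac{h^2}{\ell^2}\to\infty .$$
So there are $o(N)$ kept squares, and we can choose integers $n_R$ with $\sum n_R=N$ and $|n_R/(Ap'(s_R))-1|\le C\eta$. Write $n_R=Ap'(s'_R)$. By \eqref{P1}, $|s'_R-s_R|\le C\eta m$. Theorem \ref{box}(2) applies uniformly in $R$, and with \eqref{riemann} it yields
\begin{equation}\label{leaves}
\sum_R\big(s_Rn_R+\ln z_{n_R}(A)\big)\ge\Omega(0)-C\eta Nm .
\end{equation}

\step{Second step: gluing.}
Let $S$ be a rectangle of the bisection tree which is bisected by a line of scale $L$. Its area is at most $4L^2$, so that
$$n_S:=\sum_{R\subset S}n_R\le C\sqrt{gm}\,L^2=Cg\ell^2L^2 .$$
Hence $K_0(\gamma^2L)^{-1}\sqrt{n_S/g}\le\Delta:=C\ell\gamma^{-2}$. The tree has height $H\le C_\eta\Lambda$, and by \eqref{sc2}
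$$H\Delta\le C_\eta\Lambda^5\sqrt{\zeta\vep}\le\gamma^2h/2 .$$

For $S$ at height $j$ above the leaves, we define a set $\mathcal S(S)\subset\mathcal H_{n_S}^2$. It consists of the pairs which, after a unitary conjugation, are within $j\Delta$ in operator norm of a direct sum $\bigoplus_{R\subset S}\bX_R$, where $\bX_R$ has size $n_R$ and lies in $R^\circ$.

Suppose that $S$ is split into $S_1$ and $S_2$ by a vertical line of scale $L$. The first matrices of the elements of $\mathcal S(S_1)$ and of $\mathcal S(S_2)$ have their spectra on opposite sides of this line, at distance at least $\gamma^2L-H\Delta\ge\gamma^2L/2$ from it. Lemma \ref{cut}, with $\delta=\gamma^2L$, gives
$$\nu^g_{n_S}(\mathcal S(S))\ge\tfrac12\,\nu^g_{n_{S_1}}(\mathcal S(S_1))\,\nu^g_{n_{S_2}}(\mathcal S(S_2)).$$
The same holds for a horizontal line. The factor $1/2$ is only needed when both halves contain a kept square, which happens $o(N)$ times. The set $\mathcal S$ attached to the root therefore satisfies
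\begin{equation}\label{root}
\nu^g_N(\mathcal S)\ge e^{-o(N)}\prod_Rz_{n_R}(A).
\end{equation}

\step{Third step: the energy.}
Every $\bX\in\mathcal S$ is within $h$ in operator norm of a commuting pair $\bX^*$ whose joint eigenvalues are the $\xi_R$, with multiplicities $n_R$. The gradient of $\Tr W$ at $\bX^*$ is $(\nabla w)(\bX^*)$. It has operator norm at most $C_\eta\sqrt\vep$, because $w(\xi_R)\le T\vep$. Thus
$$\Tr W(\bX)\le\sum_Rn_Rw(\xi_R)+C_\eta N(h\sqrt\vep+h^2).$$
This means that $\mu N-t\Tr W\ge\sum s_Rn_R-o(Nm)$ on $\mathcal S$. We conclude by \eqref{leaves} and \eqref{root}, since $\eta$ is arbitrary.
\end{proof}

\subsection{Upper bound}

\begin{prop}\label{upper}
For $\tilde g\in\{g/2,g\}$, we have
$$\ln\int e^{\mu N-t\Tr W+m\Pi_\bX(\varphi)}d\nu_N^{\tilde g}\le\Omega(\varphi)+o(Nm).$$
\end{prop}

\begin{proof}
Fix $\eta\in(0,1/2)$. Let $T$ be a large constant, to be chosen in the last step in terms of $\eta$ only. Put
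$$T'=\min(T/\vep,\Lambda^2),\qquad u=(1-\eta)\,t\min(w,T'\vep)-m\varphi .$$
We may assume that $T'\ge4$. Then
\begin{equation}\label{ubounds}
-m\le u\le2\Lambda^2m,\qquad \Lip(u)\le C_T\Lambda m/\sqrt\vep .
\end{equation}
Let $g'=\tilde g-t\beta_{\eta,T}\in[g/4,g]$. By \eqref{defnu},
$$e^{t\beta_{\eta,T}\|[X,Y]\|_2^2}\,d\nu_N^{\tilde g}=(\tilde g/g')^{N^2/2}d\nu_N^{g'},$$
and the prefactor is $e^{o(Nm)}$ by \eqref{sc2}. In view of \eqref{comb} and of $t\ge1$, it is enough to prove that
\begin{equation}\label{goal}
\ln\mathcal I\le\Omega(\varphi)+C\eta Nm,\qquad\text{where}\quad \mathcal I=\int e^{\mu N-\Pi_\bX(u+\eta\Psi)}d\nu_N^{g'} .
\end{equation}

\step{First step: successive cuts.}
Let $k_*=2j_*+2$. For $0\le k<k_*$, let $L_k=2^{-\lfloor k/2\rfloor}$, and let $\omega_k$ be independent and uniform on $[0,1]$. Starting from $\bX^0=\bX$, we obtain $\bX^{k+1}$ from $\bX^k=(X^k,Y^k)$ by cutting along the intervals $L_k(\omega_k+[i,i+1))$, $i\in\Z$. We cut $X^k$ if $k$ is even and $Y^k$ if $k$ is odd.

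The first $k$ grids divide the plane into a family $\mathcal R_k$ of rectangles, which we call cells. We have $\bX^k=\bigoplus_{R\in\mathcal R_k}\bX_R$, where $\bX_R$ lies in $R$. Fix $\omega$. By Lemma \ref{cut}(1) and induction on $k$, for all sizes $(n_R)$ of sum $N$ and all invariant $F_R\ge0$,
\begin{equation}\label{domin}
\int\prod_{R\in\mathcal R_k}1_{\{\bX_R\text{ has size }n_R\}}F_R(\bX_R)\,d\nu_N^{g'}\le\prod_{R\in\mathcal R_k}\int_{\bX\text{ lies in }R}F_R\,d\nu^{g'}_{n_R}.
\end{equation}
Since $\psi$ is convex, $\Tr\psi$ decreases when off-diagonal blocks are removed. With $\Psi_R=\inf_R\Psi$, this gives
\begin{equation}\label{psi}
\Pi_\bX(\Psi)\ge\sum_{R\in\mathcal R_k}n_R\Psi_R .
\end{equation}
For $k\ge2$, the cells have sides at most $2L_k$, and a unit square meets at most $CL_k^{-2}$ of them. The cells of $\mathcal R_{k_*}$ have sides at most $h$.

\step{Second step: the commutator at each scale.}
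Let $\Gamma_k=\|[X^k,Y^k]\|_2$ and $\tau=\ell^2/L_k^2$. By \eqref{sc2}, $\tau\le C\Lambda^4\zeta\to0$. We claim that, for all $\omega$ and all $k<k_*$,
\begin{equation}\label{expmom}
\int\exp\Big\{\frac{\tau g'}4\Gamma_k^2+\mu N-\eta\Pi_\bX(\Psi)\Big\}d\nu_N^{g'}\le e^{C_\eta\Lambda Nm}.
\end{equation}
We will use that, by \eqref{defnu}, with $g''=(1-\tau/4)g'$,
\begin{equation}\label{tilt}
e^{\tau g'\|[X,Y]\|_2^2/4}\,d\nu_n^{g'}\le e^{\tau n^2/4}\,d\nu_n^{g''}.
\end{equation}

Suppose first that $k\le1$. Then $\tau=\ell^2$. Also $\Gamma_1\le\Gamma_0$, since $[X^1,Y^1]$ consists of diagonal blocks of $[X,Y]$. We use \eqref{tilt}, \eqref{rep} and $\Tr\psi(Y)\ge\sum\psi(Y_{ii})$. The integral is at most $e^{\ell^2N^2/4}(C_\eta\sqrt g\,e^\mu)^N/N!$, and \eqref{expmom} follows from \eqref{sc1} and \eqref{sc2}.

Suppose now that $k\ge2$. Put $A=4\sqrt gL_k^2=4\sqrt m/\tau\ge1$, so that $\sqrt g\,|R|\le A$ for every cell. For each $n$, either Lemma \ref{finite}(3) applies, or $\tau n\le\max(1,C\tau^2A^2)\le C'm$. With \eqref{ideal}, we obtain for all $n$
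$$e^{\tau n^2/4}z_n(A)\le\frac{(\kappa Ae^{C'm})^n}{n!}+2\cdot1_{n\ge1}.$$
Let $B=(C'+2)\Lambda m$ and $q_R=e^{\mu-B-\eta\Psi_R}\le1/2$. Note that $\Gamma_k^2$ is the sum of the squared norms of the commutators of the blocks. We use \eqref{domin}, \eqref{psi} and \eqref{tilt}, and then drop the constraint $\sum n_R=N$. The integral in \eqref{expmom} is at most
$$e^{BN}\prod_R\sum_{n\ge0}q_R^n\,e^{\tau n^2/4}z_n(A)\le\exp\Big\{BN+(\kappa Ae^{C'm}+4)\sum_Rq_R\Big\}.$$
Finally, $A\sum_Rq_R\le C_\eta\sqrt g\,e^{\mu-B}\le C_\eta Ne^{-C'm}$ by \eqref{sc1}. This proves \eqref{expmom}.

Let $\mathcal B_k=\{\Gamma_k^2>\Lambda^2N\ell^2L_k^2\}$. On this set $\tau g'\Gamma_k^2/4\ge\Lambda^2Nm/16$, because $g\ell^4=m$. Since $u\ge-m$, \eqref{expmom} gives for every $\omega$
\begin{equation}\label{bad}
\int_{\bigcup_k\mathcal B_k}e^{\mu N-\Pi_\bX(u+\eta\Psi)}d\nu_N^{g'}\le k_*\,e^{(1+C_\eta\Lambda-\Lambda^2/16)Nm}\le1 .
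\end{equation}

\step{Third step: the cuts hardly move the joint spectrum.}
We now fix $\bX$ and use the randomness of $\omega$. The $k$th cut changes only one of the two matrices. Let $D_k$ be the distance $d_h$, defined in \eqref{defd}, between this matrix before and after the cut. The pair $\bX^k$ and the event $\mathcal B_k$ depend only on $\omega_0,\dots,\omega_{k-1}$. Lemma \ref{cutdist} therefore gives
$$\E_\omega\big[1_{\mathcal B_k^c}D_k^2\big]\le12N(\Lambda\ell/h)^{1/2}\le CN\Lambda^{3/2}\zeta^{1/4}.$$
By Markov's inequality, with probability at least $1/2$, either some $\mathcal B_k$ occurs or $\sum_kD_k\le C\sqrt N\Lambda^2\zeta^{1/8}$. In the second case, the triangle inequality, Lemma \ref{compare} and \eqref{ubounds} give
$$|\Pi_\bX(u)-\Pi_{\bX^{k_*}}(u)|\le C_TNm\big(\Lambda^{-1}+\Lambda^4\zeta^{1/8}\big)=o(Nm).$$
Moreover $\Pi_{\bX^{k_*}}(u)\ge\sum_Rn_R\inf_Ru$, since $\Pi_{\bX_R}$ is carried by $R$. We integrate over $\bX$ and use Fubini's theorem, \eqref{bad}, \eqref{psi} and \eqref{domin}. With $s_R=\mu-\inf_Ru-\eta\Psi_R$, we obtain
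\begin{equation}\label{product}
\mathcal I\le2+2e^{o(Nm)}\sup_\omega\prod_{R\in\mathcal R_{k_*}}\Xi(\sqrt g\,|R|,s_R).
\end{equation}

\step{Fourth step: summing over the cells.}
We call a cell \emph{near} if it meets $\{w<T'\vep\}$, and \emph{far} otherwise.

For a far cell, $s_R\le\mu+m-T'm/2-\eta\Psi_R$. By \eqref{ideal}, \eqref{sc1} and $1/v\le\min(C/\vep,e^\Lambda)$,
$$\sum_{\rm far}\ln\Xi(\sqrt g\,|R|,s_R)\le C_\eta\frac Nv\,e^{(2-T'/2)m}\le C_\eta N\Big(\frac1\vep e^{-T/(2\vep)}+e^{\Lambda-\Lambda^2/2}\Big).$$
Here $C_\eta$ does not depend on $T$, and $\vep^{-1}e^{-T/(2\vep)}\le2/T$. We choose $T$ so that this sum is eventually at most $\eta N$.

A near cell is contained in a square of side $h$ formed by the last two grids. On this square $w$ oscillates by at most $C_Th\Lambda\sqrt\vep=o(\vep)$. The square is thus contained in $\{w\le2T'\vep\}$, which has area at most $C_T\Lambda^2v$ by Lemma \ref{laplace}. Each such square contains at most $(j_*+1)^2$ cells. By \eqref{sc2}, the number of near cells is therefore at most
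$$C_T\Lambda^8v/\vep=C_T\Lambda^8\zeta N/m=o(N/m).$$
At every point of a near cell $R$ we have $s_R\le\mu-(1-\eta)tw+m\varphi+\eta m\le3m$. Lemma \ref{finite}(2) gives
$$\sum_{\rm near}\ln\Xi(\sqrt g\,|R|,s_R)\le(1+\eta)\sqrt g\int p\big(\mu-(1-\eta)tw+m\varphi+2\eta m\big)+o(Nm).$$
By \eqref{P2}, the integrand exceeds $p(\mu-tw+m\varphi)$ by at most
$$\eta(tw+2m)\,p'(\mu+3m-tw/2)\le C\eta m\,p'(\mu)\,e^{-w/(4\vep)}.$$
Also $\Omega(\varphi)\le CNm$ by \eqref{P1}, \eqref{P2} and \eqref{sc1}. So the near cells contribute at most $\Omega(\varphi)+C\eta Nm$. As $\Omega(\varphi)\ge0$, \eqref{product} implies \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The first point follows from \eqref{dict} and Propositions \ref{lower} and \ref{upper} with $\varphi=0$.

For the second point, let $0<r\le1$. By convexity and \eqref{P3},
$$p(s+rm\varphi)-p(s)-rm\varphi\,p'(s)\le rm\big(p'(s+rm)-p'(s-rm)\big)\le Cr^{3/2}m\,p'(s+2m).$$
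We take $s=\mu-tw$ and integrate, using \eqref{P2} and \eqref{sc1}. This gives
$$\Omega(r\varphi)\le\Omega(0)+rNm\int\varphi\rho+Cr^{3/2}Nm .$$
By the two propositions, under $\Q^N_{\beta,\alpha}$,
$$\ln\E\exp\Big\{rNm\Big(\int\varphi\,d\hat\rho^N-\int\varphi\rho\Big)\Big\}\le\big(Cr^{3/2}+o(1)\big)Nm .$$
We apply Markov's inequality to $\varphi$ and to $-\varphi$, with $r$ a small multiple of $\delta^2$.

For the third point we use Proposition \ref{upper} with $\tilde g=g/2$. Since $m\le CN$,
$$\E\,e^{g\|[X,Y]\|_2^2/2}=2^{N^2/2}\,\frac{\int e^{-t\Tr W}d\nu_N^{g/2}}{\int e^{-t\Tr W}d\nu_N^g}\le2^{N^2/2}e^{o(Nm)}\le e^{N^2/2}.$$
On the event in the statement $g\|[X,Y]\|_2^2/2\ge3N^2/2$, and Markov's inequality concludes the proof. \qed

\subsection{Proofs of Corollaries \ref{corlimit} and \ref{corTF}}

\begin{proof}[Proof of Corollary \ref{corlimit}]
Here $\vep\to0$. The density $\rho$ is a decreasing function of $w$. It is therefore a mixture of the uniform laws on the sets $\{w\le s\}$, $s>0$. The mean of $w$ on $\{w\le s\}$ is positive and increases with $s$, while $\int w\rho\le C\vep$ by \eqref{P2} and \eqref{sc1}. So the mixing measure converges to $\delta_0$, and $\rho\,dx\,dy$ converges to $\sigma_w$ by Lemma \ref{laplace}.

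By \eqref{lipcom}, moving all the $f_i(X)$ to the left changes the normalized trace by at most a constant times $(-\tr[X,Y]^2)^{1/2}$. After this reordering the trace equals $\int\prod_if_i(x)g_i(y)\,d\hat\rho^N$. The first statement thus follows from points (2) and (3) of Theorem \ref{main}.

Let now $W=V_1(X)+V_2(Y)$. Integration by parts gives the Dyson--Schwinger equation
$$\E\tr\Big(X^{2k+1}\big(V_1'(X)+2\beta[Y,[Y,X]]\big)\Big)=\sum_{j=0}^{2k}\E\big[\tr X^j\tr X^{2k-j}\big]\le(2k+1)\,\E\tr X^{2k}.$$
As observed in \cite{GMS}, the commutator term has a good sign:
$$\Tr\big(X^{2k+1}[Y,[Y,X]]\big)=\sum_{i,j}|Y_{ij}|^2(x_i-x_j)(x_i^{2k+1}-x_j^{2k+1})\ge0 .$$
Since $xV_1'(x)\ge cx^2-C$, induction on $k$ bounds $\E\tr X^{2k}$ uniformly in $N$ and $\beta$. The same holds for $Y$. By H\"older's inequality, truncating the eigenvalues of both matrices at $\pm M$ changes $\tr P(X,Y)$ by at most $C_P/M$ in $L^1$. We apply the first statement to the truncated matrices and let $M\to\infty$.
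\end{proof}

\begin{proof}[Proof of Corollary \ref{corTF}]
Fix $\beta$ and let $N\to\infty$. By dominated convergence and monotonicity in $\lambda$, we have $\lambda\to\lambda_\beta$. Hence $\vep\to\lambda_\beta$, $\mathcal F\to\mathcal F_\beta$, and $\rho\to\rho_\beta$ in $L^1$. Averaging first over $z$ shows that $\mathcal F_\beta\ge\lambda_\beta/3$. The corollary now follows from Theorem \ref{main}, applied to $\varphi/2$, and from the Borel--Cantelli lemma.
\end{proof}

\section{Appendix}

\subsection{Matrix inequalities}
In an eigenbasis of $X$ we have $[f(X),Y]_{ij}=(f(x_i)-f(x_j))Y_{ij}$. Using this once for each matrix gives the well known bound
\begin{equation}\label{lipcom}
\|[f(X),g(Y)]\|_2\le\Lip(f)\Lip(g)\,\|[X,Y]\|_2 .
\end{equation}

For $h>0$ and $\omega\in[0,1]$, let $\mathcal P_{h,\omega}$ be the partition of $\R$ into the intervals $h(\omega+[i,i+1))$, $i\in\Z$. Let $A,B\in\mathcal H_n$ have eigenvalues $a_i,b_j$ and orthonormal eigenvectors $u_i,v_j$. We set
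\begin{equation}\label{defd}
d_h(A,B)^2=\int_0^1\sum_{I\in\mathcal P_{h,\omega}}\|1_I(A)-1_I(B)\|_2^2\,d\omega=2\sum_{i,j}\min\Big(1,\frac{|a_i-b_j|}h\Big)|\langle u_i,v_j\rangle|^2 .
\end{equation}
The two expressions agree because the minimum is the probability that $\mathcal P_{h,\omega}$ separates $a_i$ from $b_j$. The first one shows that $d_h$ satisfies the triangle inequality.

\begin{lemma}\label{compare}
For $\bX,\bX'\in\mathcal H_n^2$ and a bounded Lipschitz function $u$ on $\R^2$,
$$|\Pi_\bX(u)-\Pi_{\bX'}(u)|\le2nh\Lip(u)+2\sqrt n\,\sup|u|\,\big(d_h(X,X')+d_h(Y,Y')\big).$$
\end{lemma}

\begin{proof}
For $I,J\in\mathcal P_{h,\omega}$, let $P_I=1_I(X)$ and $Q_J=1_J(Y)$, and define $P'_I,Q'_J$ in the same way. Then $\Pi_\bX(I\times J)=\|P_IQ_J\|_2^2$, and these numbers sum to $n$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{I,J}|\Pi_\bX(I\times J)-\Pi_{\bX'}(I\times J)|&\le2\sqrt n\Big(\sum_{I,J}\|(P_I-P'_I)Q_J+P'_I(Q_J-Q'_J)\|_2^2\Big)^{1/2}\\
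&\le2\sqrt n\Big[\Big(\sum_I\|P_I-P'_I\|_2^2\Big)^{1/2}+\Big(\sum_J\|Q_J-Q'_J\|_2^2\Big)^{1/2}\Big].
\end{align*}
We replace $u$ on each square $I\times J$ by its value at the center, and average over $\omega$.
\end{proof}

\begin{lemma}[{\bf Effect of a random cut}]\label{cutdist}
Let $(X,\tilde Y)$ be obtained from $(X,Y)\in\mathcal H_n^2$ by cutting $X$ along $\mathcal P_{L,\omega}$, with $\omega$ uniform on $[0,1]$. Then
$$\E\,d_h(Y,\tilde Y)^2\le12\,n\Big(\frac{\|[X,Y]\|_2}{\sqrt n\,hL}\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
For any matrix $F$ we have $|\langle u_i,v_j\rangle|^2\le2|\langle u_i,(1-F)v_j\rangle|^2+2|\langle u_i,Fv_j\rangle|^2$. By \eqref{defd} and the Cauchy--Schwarz inequality,
$$d_h(A,B)^2\le4\|1-F\|_2^2+\frac4h\|F\|_2\,\|AF-FB\|_2 .$$
Let $\delta>0$. We take $F=f(X)$, where $f(x)=\min\big(1,\delta^{-1}\operatorname{dist}(x,L(\omega+\Z))\big)$. Then $\|F\|_2\le\sqrt n$ and $\E\|1-F\|_2^2\le2n\delta/L$.

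In an eigenbasis of $X$, the entry $(i,j)$ of $YF-F\tilde Y$ is $(f(x_j)-f(x_i))Y_{ij}$ if $x_i$ and $x_j$ are in the same interval. Otherwise it is $f(x_j)Y_{ij}$, and a point of the grid lies between $x_i$ and $x_j$. In both cases its modulus is at most $\delta^{-1}|x_i-x_j||Y_{ij}|$. Therefore
$$\E\,d_h(Y,\tilde Y)^2\le\frac{8n\delta}L+\frac{4\sqrt n\,\|[X,Y]\|_2}{h\delta},$$
and we optimize over $\delta$.
\end{proof}

\subsection{Study of the pressure}

\begin{lemma}\label{lemp}
The functions $p,p',p''$ are positive, and each is equivalent to $\kappa e^s$ as $s\to-\infty$. As $s\to+\infty$, they are equivalent to $\frac2{3\pi^2}s^{3/2}$, $\frac1{\pi^2}s^{1/2}$ and $\frac1{2\pi^2}s^{-1/2}$ respectively. Moreover, for all $s\in\R$,
\begin{gather}
p(s)\asymp\langle s\rangle p'(s),\qquad p''(s)\asymp\frac{p'(s)}{\langle s\rangle},\qquad c\,e^{s-\langle s\rangle}\le p'(s)\le C\sqrt{\langle s\rangle},\label{P1}\\
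p'\big(s+(3-x)\langle s\rangle\big)\le Ce^{-x}p'(s)\qquad\text{for }x\ge0,\label{P2}\\
p'(s)-p'(s-rm)\le C\sqrt r\,p'(s+m)\qquad\text{for }0\le r\le2,\ m\ge1.\label{P3}
\end{gather}
\end{lemma}

\begin{proof}
The behavior at $-\infty$ follows by dominated convergence. We have $p'(s)=\pi^{-2}\,\E\sqrt{(s-\xi)_+}$, where $\xi$ has the logistic density $e^x/(1+e^x)^2$. This gives the behavior at $+\infty$, and \eqref{P1} follows by continuity.

If $s\le1$, \eqref{P2} holds because $p'(s)\asymp e^s$ there, while $p'\le\kappa\exp$ everywhere. If $s>1$, the left hand side of \eqref{P2} is $p'((4-x)s)$. This is at most $C\sqrt s$ for $x\le4$, and at most $\kappa e^{4-x}$ for $x>4$.

For \eqref{P3}, suppose first that $s\ge-m/2$. Since $p''(x)\le C|x|^{-1/2}$, the left hand side is at most $C\sqrt{rm}$, while $p'(s+m)\ge c\sqrt m$. If $s<-m/2$, the left hand side is at most $Crme^s\le C\sqrt r\,e^{s+m/2}\le C\sqrt r\,p'(s+m/2)$.
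\end{proof}

\subsection{Sublevel sets of the potential}

\begin{lemma}\label{laplace}
There are $\theta\in(0,1]$ and $\theta'\in\{0,1\}$ such that, for $s$ in any bounded subinterval of $(0,\infty)$, both $\int e^{-w/s}$ and $|\{w\le s\}|$ are bounded above and below by constant multiples of $s^\theta\ln^{\theta'}(2+1/s)$. As $s\downarrow0$, the probability measures proportional to $e^{-w/s}dx\,dy$ and to $1_{w\le s}\,dx\,dy$ converge weakly to the same probability measure $\sigma_w$.
\end{lemma}

\begin{proof}
We use the classical expansion of Laplace integrals with analytic phase, which follows from resolution of singularities \cite[Chapter 7]{AGV}. It states that, for $\varphi\in C_c^\infty(\R^2)$, the integral $\int\varphi e^{-w/s}$ has an asymptotic expansion as $s\downarrow0$ in the functions $s^\gamma\ln^j(1/s)$. Here $j\in\{0,1\}$, and $\gamma$ runs over finitely many arithmetic progressions of positive rational numbers.

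The complement of a neighborhood of $\{w=0\}$ contributes an exponentially small amount, so the expansion also holds for $\varphi=1$. Near a zero, $w$ grows at most quadratically, so that $\int e^{-w/s}\ge cs$. This expansion therefore has a first non-zero term $c_0s^\theta\ln^{\theta'}(1/s)$, with $\theta\le1$. Since $|\int\varphi e^{-w/s}|\le\sup|\varphi|\int e^{-w/s}$, no $\varphi$ produces a larger term. Hence the ratio $\int\varphi e^{-w/s}/\int e^{-w/s}$ converges. By tightness, its limit is $\int\varphi\,d\sigma_w$ for a probability measure $\sigma_w$.

Finally, let $\varphi\ge0$ be either $1$ or in $C_c^\infty(\R^2)$. We apply Karamata's Tauberian theorem \cite[Theorem 1.7.1$'$]{BGT} to the image of $\varphi\,dx\,dy$ by $w$. It gives
$$\int_{w\le s}\varphi=\frac{c_0}{\Gamma(1+\theta)}\Big(\int\varphi\,d\sigma_w+o(1)\Big)s^\theta\ln^{\theta'}(1/s),$$
which proves the statements on the sublevel sets.
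\end{proof}

\end{document}
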